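\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nq}{\mathbb N_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Mutations of Newton fans]{Mutations of Newton fans and enumerative geometry of Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Abramovich--Bertram formula for every pair of Hirzebruch surfaces $\Sigma_n$ and $\Sigma_{n+2k}$, in any genus and for Block--G\"ottsche refined invariants. To each $\Sigma_n$ we attach an explicit, finite and positive combination of its enumerative invariants, and we show that this combination is unchanged by deformation.

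The proof rests on linear relations valid for all toric surfaces. These also refine the formula of Brugall\'e and Markwig for $\Sigma_n$ and $\Sigma_{n+2}$, extend it to arbitrary Newton fans, and give its coefficients in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
Abramovich and Bertram \cite{AB} in genus $0$, and Vakil \cite{Va} in any genus, expressed the enumerative invariants of $\Sigma_0$ through those of $\Sigma_2$. Brugall\'e and Markwig \cite[Theorem 1.2]{BM} found such a formula for the Hirzebruch surfaces $\Sigma_n$ and $\Sigma_{n+2}$. Its coefficients involve auxiliary curve counts, which they evaluated for $n\le2$. They raised the problem of relating $\Sigma_n$ and $\Sigma_{n+2k}$ for $k\ge2$ in \cite[Section 6]{BM}. We give such a relation for all $n$ and $k$, at the level of refined invariants.

As in \cite{BM}, a \emph{Newton fan} $\delta$ is a finite multiset of nonzero vectors of $\ZZ^2$ with sum zero, and $\Pi_\delta$ is its dual polygon. We write $N_p(\delta)$ for the Block--G\"ottsche count of possibly reducible curves with fan $\delta$ through $p$ points (see Definition \ref{def:N}). It belongs to $\Nq=\ZZ_{\ge0}[q^{\pm1/2}]$. If $\delta$ contains no two opposite non-primitive vectors, its value at $q=1$ is the number $N_\chi(\delta)$ of complex curves considered in \cite{BM}, with $\chi=2(\#\delta-p)$. Generic curves of bidegree $(a,b)$ in $\Sigma_n$ have the fan
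$$\delta(a,b,n)=\{(1,n)^a,(0,-1)^{an+b},(-1,0)^a,(0,1)^b\},$$
and this bidegree becomes $(a,b-ak)$ when $\Sigma_n$ degenerates to $\Sigma_{n+2k}$.

The coefficients of our formulas are built from the following data.

\begin{notation}\label{not:main}
We set $[j]=\frac{q^{j/2}-q^{-j/2}}{q^{1/2}-q^{-1/2}}$ and $\qb dj=\frac{[d][d-1]\cdots[d-j+1]}{[1][2]\cdots[j]}$. Let $R$ be the polynomial ring over $\QQ(q^{1/2})[\eps^{\pm1}]$ in variables $t_v$, $v\in\ZZ^2\setminus\{0\}$. For a multiset $\lambda$ of vectors we put $t^\lambda=\prod_{v\in\lambda}t_v$, and we denote by $\lambda!$ the product of the factorials of its multiplicities. We extend $N_p$ to a linear form on $R$ by
$$N_p(t^\lambda/\lambda!)=N_p(\lambda)\ \text{ if $\lambda$ is a Newton fan},\qquad N_p(t^\lambda)=0\ \text{ otherwise}.$$

Let $U$ be the algebra with generators $e_v$, $v\in\ZZ^2\setminus\{0\}$, and relations
\begin{equation}\label{eq:rel}
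e_ve_w-e_we_v=[\det(v,w)]\,e_{v+w}.
\end{equation}
If $v_1,\dots,v_r$ lie in an open half-plane, then $e_{v_1}\cdots e_{v_r}$ is uniquely a combination of words whose letters are in clockwise order. We denote by $T(v_1,\dots,v_r)$ the coefficient of the one-letter word $e_{v_1+\dots+v_r}$.

For $u\ne0$, let $D_u$ be the derivation of $R$ which kills $t_w$ if $\det(u,w)=0$, and otherwise satisfies
\begin{equation}\label{eq:D}
D_ut_w=\sum_{\lambda}\frac{t^\lambda}{\lambda!}\sum_{i=1}^r[\det(u,w_i)]\;T(w_1,\dots,w_i+u,\dots,w_r).
\end{equation}
Here $\lambda=\{w_1,\dots,w_r\}$, listed clockwise, runs over the finitely many multisets with sum $w-u$ in the open cone spanned by $w$ and $-u$. Finally we put
$$S=t_{(-1,0)}+t_{(0,1)}+\eps\,t_{(0,-1)},\qquad \DD=D_{(1,0)}+D_{(0,-1)}+\eps D_{(0,1)},$$
and we define polynomials $\rho_n$ by
\begin{equation}\label{eq:rho}
\rho_0=t_{(1,0)},\qquad\rho_1=t_{(1,1)},\qquad\rho_{n+1}=\DD\rho_n+\eps\rho_{n-1}.
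\end{equation}
For a Newton fan $\delta$, let $c_{n,a,b}(\delta)$ be the coefficient of $\eps^{an+b}\,t^\delta/\delta!$ in $\exp(S)\,\rho_n^a/a!$.
\end{notation}

The main result, proved at the end of Section \ref{sec:inv}, reads as follows.

\begin{theorem}\label{thm:main}
For all integers $n,k,a,p\ge0$ and $b\in\ZZ$ we have
\begin{equation}\label{eq:main}
\sum_\delta c_{n,a,b}(\delta)\,N_p(\delta)=\sum_\delta c_{n+2k,a,b-ak}(\delta)\,N_p(\delta).
\end{equation}
The coefficients have the following properties.
\begin{enumerate}
\item They belong to $\Nq$.
\item If $c_{n,a,b}(\delta)\ne0$, then
\begin{equation}\label{eq:shape}
\delta=\{(1,n)^m,(0,-1)^B,(-\alpha_1,\beta_1),\dots,(-\alpha_r,\beta_r),(0,\beta_{r+1}),\dots,(0,\beta_{r+s})\}
\end{equation}
with $m\le a$, $\alpha_i>0$ and $\beta_{r+1},\dots,\beta_{r+s}>0$. Moreover a translate of $\Pi_\delta$ lies in the polygon $\{x\ge0,\ 0\le y\le a,\ x+ny\le an+b\}$ of the bidegree $(a,b)$ in $\Sigma_n$.
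\item The only term with $m=a$ is $N_p(\delta(a,b,n))$, with coefficient $1$. It is absent if $b<0$.
\end{enumerate}
\end{theorem}

A fan \eqref{eq:shape} describes curves in $\Sigma_n$ with prescribed tangencies to the exceptional section and to one fiber, and prescribed branches at the two torus fixed points of that fiber. Thus each side of \eqref{eq:main} is the count of curves of the given class on its own surface, plus corrections from smaller classes on that same surface. For $n\le1$ there are no corrections. So the invariants of $\Sigma_0$, $\Sigma_1$ and $\mathbb CP^2$ are positive combinations of invariants of any Hirzebruch surface of the right parity.

Our second result has a single invariant on the left-hand side. Put $u=(1,1)$ and $d(x,y)=y-x$. Let $\Phi$ be the substitution which fixes $t_w$ if $d(w)=0$, and otherwise is given by
\begin{equation}\label{eq:Phi}
\Phi(t_w)=\sum_{\lambda}\frac{t^\lambda}{\lambda!}\sum_{k_1,\dots,k_r\ge0}\ \prod_{i=1}^r\qb{d(w_i)}{k_i}\;T(w_1+k_1u,\dots,w_r+k_ru).
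\end{equation}
Here $\lambda=\{w_1,\dots,w_r\}$ is listed clockwise, $d(w_i)d(w)>0$, and $\sum(w_i+k_iu)=w$. Let $\tau$ be the substitution $t_{(x,y)}\mapsto\eps^{-x}\Phi(t_{(x,y+2x)})$. The sum \eqref{eq:Phi} can be infinite, but only finitely many terms contribute below.

\begin{theorem}\label{thm:one}
\begin{enumerate}
\item Let $\delta_0=\{(-1,0)^a,(0,-1)^B\}\cup\lambda$ be any Newton fan, where $\lambda$ contains neither $(-1,0)$ nor $(0,-1)$. Then
$$N_p(\delta_0)=N_p\Bigg(\frac{t_{(0,-1)}^{a+B}}{(a+B)!}\cdot\frac1{\lambda!}\prod_{(x,y)\in\lambda}\Phi(t_{(x,y+2x)})\Bigg).$$
If $x+y\ge0$ on $\lambda$, the right-hand side is a combination of invariants $N_p(\delta)$ with coefficients in $\Nq$.
\item For $n,k,a,b\ge0$, put $\rho_{n,k}=\eps^k\tau^k(t_{(1,n)})$. Then $N_p(\delta(a,b,n))$ is the coefficient of $\eps^{a(n+k)+b}$ in $N_p(\exp(S)\,\rho_{n,k}^a/a!)$. All fans which occur have the form \eqref{eq:shape} with $n+2k$ in place of $n$. The only one that can have $m=a$ is $\delta(a,b-ak,n+2k)$.
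\end{enumerate}
\end{theorem}

The formula of Brugall\'e and Markwig is the case $k=1$, $q=1$ of (2). Together with a closed expression for $T$, Equation \eqref{eq:Phi} evaluates its coefficients for every $n$ (see Proposition \ref{prop:T} and Remark \ref{rem:BM}). In contrast with Theorem \ref{thm:main}, we claim neither positivity nor a bound on $\Pi_\delta$ in (2) when $n,k\ge2$ (see Section \ref{sec:rem}).

We illustrate Theorem \ref{thm:main} for small $n$.

\begin{example}[The cases $n=2,3$]
The recursion \eqref{eq:rho} gives
$$\rho_2=t_{(1,2)}+t_{(0,1)},\qquad \rho_3=t_{(1,3)}+[2]t_{(0,2)}+\tfrac12t_{(0,1)}^2+t_{(-1,1)}.$$
The first polynomial yields the Abramovich--Bertram formula, whose refined version is due to Bousseau \cite{Bo}. The second refines the relation between $\Sigma_1$ and $\Sigma_3$ in \cite{BM}.
\end{example}

\begin{example}[The case $n=4$]
We have
\begin{align*}
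\rho_4={}&t_{(1,4)}+[3]t_{(0,3)}+[2]t_{(0,2)}t_{(0,1)}+\tfrac16t_{(0,1)}^3+[3]t_{(-1,2)}\\
&+t_{(0,1)}t_{(-1,1)}+t_{(-2,1)}+\eps\,(t_{(-1,0)}+t_{(0,1)}).
\end{align*}
Consider curves of bidegree $(2,2)$ in $\Sigma_0$ through $7$ points. Three fans of $\Sigma_4$ contribute:
\begin{gather*}
\{(1,4),(-1,2),(0,-1)^6\},\qquad\{(1,4),(-1,1),(0,1),(0,-1)^6\},\\
\{(1,4),(-1,0),(0,1),(0,-1)^5\}.
\end{gather*}
Their coefficients are $[3],1,2$ and their invariants are $1,7,1$. Equation \eqref{eq:main} becomes $q+10+q^{-1}=[3]+7+2$.
\end{example}

\subsection{The method}
We work with plane tropical curves only. When the points lie on a line, a curve splits into two forests, and counting forests amounts to sorting words in $U$. This expresses $N_p$ through the tensor $\sum_ve_v\otimes e_{-v}$. The invariance of this tensor under commutators gives the relations $N_p\circ D_u=0$. Exponentiating them, we find that $\tau$ preserves $N_p$, which proves Theorem \ref{thm:one}.

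Iterating $\tau$ usually creates infinite series with signs. The key point is that $\tau$ fixes $S$ and commutes with $\DD$, so that $\tau(\rho_n)=\eps^{-1}\rho_{n+2}$ is again a polynomial. Positivity is not visible in \eqref{eq:rho}. We deduce it from a second description of $\rho_n$ and from the wall-crossing identity of the Kronecker quiver.

\subsection{Background, context, and difficulties}
In the formula of \cite{BM}, every fan contains $(0,-1)$ exactly $a(n+1)+b$ times. Its literal extension, with $a(n+k)+b$ copies, cannot hold for $k\ge2$. Indeed $N_{n+1}(\delta(1,0,n))=1$, whereas $N_p(\delta)=0$ if $\delta$ contains more than $p$ copies of $(0,-1)$, because each component of a curve needs one further end. The powers of $\eps$ in $\rho_n$ record the missing copies.

The closest later results known to us are Bousseau's refinement \cite{Bo} for $\Sigma_0$ and $\Sigma_2$, proved through Gromov--Witten theory, and the quadratic version of the Abramovich--Bertram formula by Brugall\'e and Wickelgren \cite{BW}. Both concern $(-2)$-curves.

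Several of our tools are well established. The relations \eqref{eq:rel} and their ordered products come from wall-crossing \cite{KS}, and were linked to rational tropical curves in \cite{GPS,FS}. Proposition \ref{prop:paths} is an algebraic form of Mikhalkin's lattice path algorithm \cite{Mi}; see \cite{CMR} for weighted ends. The relation $N_p\circ D_u=0$ can be pictured as moving a fixed end across the plane, a device used in genus $0$ by Blomme \cite{Bl}.

At $q=1$, the linear part of $\Phi$ is a mutation of Laurent polynomials \cite{ACGK}, and that of $\tau$ is the shift in the Kronecker cluster algebra \cite{SZ}. Such mutations are known to relate superpotentials of Hirzebruch surfaces \cite{Au,BGL,Ji}, and this picture guided the definition of $\rho_n$. The nonlinear terms of $\rho_n$ are what is needed to count curves through many points.

\subsubsection*{Organization of the paper}
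Section \ref{sec:paths} translates refined invariants into the algebra $U$. In Section \ref{sec:mut} we establish the linear relations and prove Theorem \ref{thm:one}. Theorem \ref{thm:main} is proved in Section \ref{sec:inv}, and Section \ref{sec:rem} discusses what remains open.

\section{Refined invariants and ordered products}\label{sec:paths}

\subsection{Ordered products}
Consider the quantum torus with basis $z^v$ and product $z^vz^w=q^{\det(v,w)/2}z^{v+w}$. Put $\kappa=q^{1/2}-q^{-1/2}$. The elements $z^v/\kappa$, $v\ne0$, span a Lie algebra whose enveloping algebra is $U$.

A \emph{sector} is the set $K$ of lattice points of a convex cone which does not contain $0$. For $v,w\in K$ we say that $v$ \emph{precedes} $w$, and that $w$ \emph{follows} $v$, if $\det(v,w)<0$. This is the clockwise order. The $e_v$ with $v\in K$ span a Lie algebra $\nn_K$. By the Poincar\'e--Birkhoff--Witt theorem, the clockwise words $e_\lambda$, for multisets $\lambda\subset K$, form a basis of its enveloping algebra $U_K$. We define a pairing by $\langle t^\lambda/\lambda!,e_\nu\rangle=1$ if $\lambda=\nu$, and $0$ otherwise. We put
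$$g_K=\prod_{v\in K}\exp(t_ve_v)=\sum_{\lambda\subset K}\frac{t^\lambda}{\lambda!}\,e_\lambda,$$
the product being taken clockwise.

Identities between such series are read coefficient by coefficient, in the $t_v$ and in any further formal parameters. Let $X$ be a series with coefficients in $\nn_K$. The following facts are obtained by induction on the degree.
\begin{itemize}
\item If $X$ has no constant term, then $\exp X$ is uniquely a clockwise product $\prod\exp(s_ve_v)$. Its \emph{$v$-coordinate} $s_v$ is the coefficient of the one-letter word $e_v$. The substitution $t_v\mapsto s_v$ sends $g_K$ to $\exp X$.
\item There is a unique derivation $D$ in the variables of $K$ with $Dg_K=g_KX$, and likewise one with $Dg_K=Xg_K$.
\end{itemize}
These substitutions and derivations act on all formal series, since each coefficient of $X$ is a finite sum.

\begin{lemma}\label{lem:ends}
Let $v_1,\dots,v_r\in K$ have sum $w$, with $r\ge2$. If $T(v_1,\dots,v_r)\ne0$, then $v_r$ precedes $w$ and $v_1$ follows $w$.
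\end{lemma}
\begin{proof}
Suppose that $v_r$ does not precede $w$. Expand $e_{v_1}\cdots e_{v_{r-1}}$ in nonempty words $e_{\lambda'}e_{\lambda''}$, where $\lambda'$ consists of the vectors preceding $w$. Sorting $e_{\lambda'}e_{\lambda''}e_{v_r}$ does not affect $e_{\lambda'}$, so the word $e_w$ can appear only if $\lambda'$ is empty. In that case the remaining vectors have sum $w$ and none precedes $w$. They all lie on the ray of $w$, so they commute, and $e_w$ does not appear. The other assertion is symmetric.
\end{proof}

The next formula is a form of Reineke's solution of the Harder--Narasimhan recursion \cite{Re}; compare also \cite{MPS}.

\begin{proposition}\label{prop:T}
If $v_1,\dots,v_r\in K$ have a primitive sum $w$, then
$$T(v_1,\dots,v_r)=\kappa^{1-r}\sum_\pi(-1)^{\#\{i\,:\,\pi(i)>\pi(i+1)\}}\;q^{\frac12\sum_{i<j}\det(v_{\pi(i)},v_{\pi(j)})}.$$
The sum is over the permutations $\pi$ such that, for each $i<r$, one has $\pi(i)>\pi(i+1)$ if and only if $v_{\pi(1)}+\dots+v_{\pi(i)}$ precedes $w$.
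\end{proposition}
\begin{proof}
Take parameters with $s_i^2=0$, and let $g=(1+s_1z^{v_1}/\kappa)\cdots(1+s_rz^{v_r}/\kappa)$. Write its clockwise factorization as $g'g''$, where $g'$ collects the vectors preceding $w$. Since $w$ is primitive, $T(v_1,\dots,v_r)/\kappa$ is the coefficient of $s_1\cdots s_rz^w$ in $g''$.

Put $f=g'^{-1}$, and let $\mathrm{pr}$ be the projection onto the $z^v$ with $v$ preceding $w$. From $\mathrm{pr}(fg)=0$ we get $f=1-\mathrm{pr}(f(g-1))$. Iterate this equation and substitute in $g''=fg$. The coefficient becomes a sum over ordered partitions of $\{1,\dots,r\}$ into $j$ blocks, with sign $(-1)^{j-1}$, such that the sum of the vectors in each proper initial union of blocks precedes $w$. Listing each block increasingly gives a permutation $\pi$ and a set of $j-1$ cuts. The cuts must contain the descents of $\pi$, and be contained in the set of $i$ such that $v_{\pi(1)}+\dots+v_{\pi(i)}$ precedes $w$. For fixed $\pi$ the signs cancel unless these two sets are equal.
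\end{proof}

\subsection{Tropical curves through points on a line}
We consider parameterized plane tropical curves $C$ which are simple in the sense of \cite{Mi,IM}: all vertices are trivalent, and the image has no other singularities than transverse crossings of two edges. We allow $C$ to be disconnected and to contain straight lines of any weight. The Newton fan of $C$ consists of the weighted outgoing vectors of its ends.

\begin{definition}[Refined invariants \cite{BG}]\label{def:N}
The multiplicity of $C$ is the product over its vertices of $[\,|\det(v,w)|\,]$, where $v$ and $w$ are the weighted vectors of two adjacent edges. We denote by $N_p(\delta)$ the sum of the multiplicities of the curves with fan $\delta$ and $b_0(C)-b_1(C)=\#\delta-p$ which pass through a generic configuration of $p$ points.
\end{definition}

We use the following known facts, applied to each component. A configuration is generic if its $2p$ coordinates are linearly independent over $\QQ$. There are then finitely many such curves, the points lie inside edges, and cutting $C$ at the points leaves trees with exactly one end each \cite[Section 4, in particular Lemma 4.20]{Mi}. The sum $N_p(\delta)$ does not depend on the configuration \cite[Theorem 1]{IM}. Hence it is invariant under $GL_2(\ZZ)$.

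Let $\ell$ be a linear form whose kernel has irrational slope, and let $H=\{\ell>0\}$. Choose points $P_1,\dots,P_p$ on $\{\ell=0\}$ with rationally independent coordinates, numbered from left to right when facing $H$. Given $v_1,\dots,v_p\in H$, we issue from $P_i$ an edge with vector $v_i$. Whenever two edges with vectors $v$ and $w$ meet, they either cross or merge into an edge with vector $v+w$. We call the result a \emph{forest}, and give it a multiplicity as above.

\begin{lemma}\label{lem:sweep}
The sum of the multiplicities of the forests with ends $\lambda$ is the coefficient of $e_\lambda$ in $e_{v_1}\cdots e_{v_p}$.
\end{lemma}
\begin{proof}
An edge with vector $v$ which comes from the points $P_i$, $i\in I$, lies on the line $\det(\,\cdot\,,v)=\sum_{i\in I}\det(P_i,v_i)$. By rational independence, edges with disjoint sets $I$ never overlap, and no three of them are concurrent.

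For $s\ge0$, consider the distinct truncations of forests at the level $\ell=s$. Weight each by its multiplicity, and record from left to right the word of its edges at that level. The resulting element of $U$ is independent of $s$. Indeed, if neighboring edges $v,w$ meet, then $\det(v,w)>0$, and their two continuations replace $e_ve_w$ by $e_we_v+[\det(v,w)]e_{v+w}$. For $s=0$ the element is $e_{v_1}\cdots e_{v_p}$, and for large $s$ all its words are clockwise.
\end{proof}

In particular $T(v_1,\dots,v_r)$ is a refined count of trees, and lies in $\Nq$.

\begin{proposition}\label{prop:paths}
Let $H$ be as above, or let $H=\{\det(u,\cdot)>0\}\cup\RR_{>0}u$ for a nonzero lattice vector $u$. If $F_\pm$ is a polynomial in the variables of $\pm H$, then
\begin{equation}\label{eq:paths}
N_p(F_+F_-)=\sum_{v_1,\dots,v_p\in H}\langle F_+,e_{v_1}\cdots e_{v_p}\rangle\,\langle F_-,e_{-v_p}\cdots e_{-v_1}\rangle,
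\end{equation}
and the sum is finite.
\end{proposition}
\begin{proof}
We may assume that $F_+F_-=t^\delta/\delta!$ for a Newton fan $\delta$. Take first $H=\{\ell>0\}$, and cut a curve through the $P_i$ into trees. By balancing, $\ell$ has no local minimum on a tree away from the $P_i$. So a tree whose end points into $H$ is contained in $H$, and leaves each of its points $P_i$ with a vector $v_i\in H$. Its other edges, oriented towards the end, carry sums of these vectors. These trees thus form a forest in $H$, and the others form a forest in $-H$ with initial vectors $-v_i$. Conversely, any two such forests glue to a curve with $b_0-b_1=\#\delta-p$. Now apply Lemma \ref{lem:sweep}, noting that the order of the points is reversed when facing $-H$.

In the second case, choose irrational half-planes $H_j$ such that each lattice vector of $H$ lies in $H_j$ for large $j$. A nonzero term for $H$ is then a term for some $H_j$, so its $v_i$ are edge vectors of a curve with fan $\delta$. Such vectors are dual to lattice segments in $\Pi_\delta$, hence range over a finite set. On this set $H$ and $H_j$ agree for large $j$.
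\end{proof}

\section{Mutations}\label{sec:mut}

\subsection{Linear relations among refined invariants}
Given $u\ne0$, we write $g_+$ and $g_-$ for the series $g_K$ of the sectors $\det(u,\cdot)>0$ and $\det(u,\cdot)<0$. We write $h_+$ and $h_-$ for those of the rays spanned by $u$ and $-u$. The derivation $D_u$ is characterized by
\begin{equation}\label{eq:Dg}
D_ug_\pm=[e_u,g_\pm],\qquad D_uh_\pm=0.
\end{equation}
To see this, take the coefficient of $e_w$ in \eqref{eq:Dg}. We obtain \eqref{eq:D}, with $\lambda$ ranging over the whole open half-plane containing $w$. Suppose that $\det(u,w)>0$. Adding $u$ moves a vector of this half-plane clockwise, so Lemma \ref{lem:ends} forces $w_r$, and hence every $w_i$, to precede $w$. If $\det(u,w)<0$, every $w_i$ follows $w$ for the symmetric reason. In both cases $\lambda$ lies in the open cone spanned by $w$ and $-u$.

\begin{proposition}\label{prop:rel}
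For all $u$ and $p$ we have $N_p\circ D_u=0$.
\end{proposition}
\begin{proof}
Acting by $SL_2(\ZZ)$, we may assume that $u$ is a positive multiple of $(1,0)$. Let $H=\{y>0\}\cup\RR_{>0}u$. By \eqref{eq:Dg}, the derivation $D_u$ is the transpose of $[e_u,\cdot\,]$ on $U_H$ and on $U_{-H}$. For $\mathbf v,\mathbf w\in H^p$ put
$$f(\mathbf v;\mathbf w)=\langle F_+,e_{v_1}\cdots e_{v_p}\rangle\,\langle F_-,e_{-w_p}\cdots e_{-w_1}\rangle,$$
and let $\mathbf u_i$ be the tuple with $u$ in position $i$ and $0$ elsewhere. By \eqref{eq:paths} and the Leibniz rule,
$$N_p\big(D_u(F_+F_-)\big)=\sum_{i=1}^p\ \sum_{\mathbf v\,:\,\det(u,v_i)>0}[\det(u,v_i)]\,\big(f(\mathbf v+\mathbf u_i;\mathbf v)-f(\mathbf v;\mathbf v-\mathbf u_i)\big).$$
For each $i$, the translation $\mathbf v\mapsto\mathbf v+\mathbf u_i$ matches the two families of terms. It remains to check that each family is finite.

Consider the smallest abscissa of the partial sums $v_1+\dots+v_j$, $0\le j\le p$, of a word in $H$. It cannot increase when a factor $e_ve_w$ with $\det(v,w)>0$ is replaced by $e_we_v$ or $e_{v+w}$, because $x(v)<0<x(w)$ would give $\det(v,w)\le0$. Hence, if $\langle F_+,e_{v_1}\cdots e_{v_p}\rangle\ne0$, the total sum is bounded and these abscissae are bounded below, in terms of $F_+$ only. Likewise $F_-$ bounds the abscissae of $w_j+\dots+w_p$ from below. When $\mathbf v-\mathbf w=\mathbf u_i$, all partial sums therefore have bounded abscissa. Their ordinates are bounded since they increase with $j$.
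\end{proof}

\subsection{Exponentiating the relations}
For a formal parameter $c$ we put
$$\Psi_u(c)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}c^j}{j\,[j]}e_{ju},\qquad\Phi_u^c=\exp\sum_{j\ge1}\frac{(-1)^{j-1}c^j}{j\,[j]}D_{ju}.$$
The first series is the quantum dilogarithm. Let $\mu$ be conjugation by it. The second is a ring automorphism of $R[[c]]$, which we call a \emph{mutation}. By \eqref{eq:Dg} and Proposition \ref{prop:rel},
\begin{equation}\label{eq:mut}
\Phi_u^c(g_\pm)=\mu(g_\pm),\qquad\Phi_u^c(h_\pm)=h_\pm,\qquad N_p\circ\Phi_u^c=N_p.
\end{equation}
Let $d=\det(u,w)$, and let $Z$ be the shift $e_v\mapsto e_{v+u}$. Since $[e_{ju},e_w]=[jd]Z^je_w$, the $q$-binomial theorem gives
\begin{equation}\label{eq:mu}
\mu(e_w)=\prod_{i=1}^{|d|}\big(1+q^{i-(|d|+1)/2}cZ\big)^{\operatorname{sign}d}\,e_w=\sum_{j\ge0}\qb djc^je_{w+ju}.
\end{equation}
Thus $\Phi_u^c(t_w)$ is given by \eqref{eq:Phi}, with $d(w_i)=\det(u,w_i)$ and an extra factor $c^{\sum k_i}$.

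We call a series \emph{positive} if its coefficients with respect to the $t^\lambda/\lambda!$ and the powers of the parameters lie in $\Nq$. Products of positive series are positive. So is $F^a/a!$ if $F$ is positive and vanishes at $t=0$, because its coefficients are sums over partitions of $\lambda$, with its elements labeled, into $a$ blocks.

\begin{lemma}\label{lem:cone}
Let $d=\det(u,w)\ne0$.
\begin{enumerate}
\item The series $\Phi_u^c(t_w)-t_w$ involves only vectors of the open cone spanned by $w$ and $-u$.
\item If $d>0$, then $\Phi_u^c(t_w)$ is a positive polynomial. It involves only vectors of the triangle with vertices $0$, $w$ and $w-du$.
\item Let $\varphi$ be a convex, positively homogeneous function on $\RR^2$. If $t^\lambda$ occurs in $D_ut_w$ or in $\Phi_u^c(t_w)$, and $\lambda$ has sum $w-ju$, then $\sum_{v\in\lambda}\varphi(v)\le\varphi(w)+j\varphi(-u)$.
\end{enumerate}
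\end{lemma}
\begin{proof}
Statement (1) follows from the same property of the $D_{ju}$. For (3), write each $v\in\lambda$ as a nonnegative combination of $w$ and $-u$, and add the resulting inequalities.

If $d>0$, only terms with $k_i\le d(w_i)$ occur in \eqref{eq:Phi}, and they are positive. By Lemma \ref{lem:ends}, $w_1+k_1u$ does not precede $w$, so neither does $w_1+d(w_1)u$. Applying the shear $v\mapsto v-\det(u,v)u$, we see that $w_1$ does not precede $w-du$. So all $w_i$ lie in the cone spanned by $w-du$ and $w$. Together with $\sum d(w_i)=d$, this proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:one}
Grade $R$ by giving $t_{(x,y)}$ the degree $x$. Let $\widehat R$ be the ring of series $\sum_{j\le j_0}F_j$ with $F_j\in R$ of degree $j$. The form $N_p$ extends to $\widehat R$, since it only sees $F_0$. As $D_{(j,j)}$ has degree $-j$, we may put $c=1$ in $\Phi_{(1,1)}^c$, and we get the automorphism $\Phi$ of $\widehat R$. Then $\tau=\Phi\circ\Gamma$, where $\Gamma(t_{(x,y)})=\eps^{-x}t_{(x,y+2x)}$. Both factors preserve $N_p$.

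For $d(w)=\pm1$, Equation \eqref{eq:Phi} is linear in the $t_v$, and gives
$$\Phi(t_{(0,1)})=t_{(0,1)}+t_{(-1,0)},\qquad\Phi(t_{(0,-1)}+t_{(-1,-2)})=t_{(0,-1)}.$$
Hence $\tau(t_{(-1,0)}+\eps t_{(0,-1)})=\eps t_{(0,-1)}$ and $\tau(S)=S$. Statement (1) is the equality $N_p(F)=N_p(\tau F)$, divided by $\eps^B$, for
$$F=\frac{(t_{(-1,0)}+\eps t_{(0,-1)})^{a+B}}{(a+B)!}\cdot\frac{t^\lambda}{\lambda!}.$$
Its positivity follows from Lemma \ref{lem:cone}(2).

For any $F\in\widehat R$ and $j\ge0$ we have $N_p(S^jF)=N_p(S^j\tau F)$. By balancing, finitely many $j$ contribute to a given power of $\eps$. Therefore
\begin{equation}\label{eq:key}
N_p\big(\exp(S)\,F\big)=N_p\big(\exp(S)\,\tau^kF\big).
\end{equation}
The formula in (2) is the case $F=t_{(1,n)}^a/a!$. To describe the fans, we put
$$r_n=\Phi(t_{(1,n)})\qquad(n\ge1).$$
By Lemma \ref{lem:cone}(2), $r_n-t_{(1,n)}$ is a positive polynomial in variables $t_{(x,y)}$ with $x\le0<y$. By Lemma \ref{lem:cone}(1), $\tau$ preserves the series in the variables with $x<0$, or with $x=0<y$. Since $\tau(t_{(1,n)})=\eps^{-1}r_{n+2}$, induction on $k$ shows that $\rho_{n,k}-t_{(1,n+2k)}$ is such a series. This proves (2). \qed

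\begin{remark}\label{rem:BM}
We compare with the invariants $\mathcal N(\,\cdot\,,n,d,\alpha)$ of \cite{BM}. Let $w_i=(-\alpha_i,\beta_i)$ be listed clockwise, with $\alpha_i\ge0$, $\beta_i>0$, $d_i=\alpha_i+\beta_i$ and $\sum d_i=n+1$. By the correspondence theorem stated in \cite[Section 3.2]{BM}, the number $\prod\gcd(\alpha_i,\beta_i)\cdot\mathcal N(1,n,d,\alpha)$ counts trees which leave the diagonal with vectors $(k_i-\alpha_i,k_i-\alpha_i-d_i)$ and have the single end $(1,-n)$, with an extra weight $\prod\binom{d_i}{k_i}$. The map $(x,y)\mapsto(x,2x-y)$ turns them into trees with initial vectors $w_i+(k_i,k_i)$. The sweep of Lemma \ref{lem:sweep} gives
$$\mathcal N(1,n,d,\alpha)=\frac1{\prod_i\gcd(\alpha_i,\beta_i)}\sum_{\sum k_i=1+\sum\alpha_i}\ \prod_i\binom{d_i}{k_i}\;T\big((w_i+(k_i,k_i))_i\big)\Big|_{q=1},$$
where $T$ is given by Proposition \ref{prop:T}. The sum is the coefficient of $t^\lambda/\lambda!$ in $r_{n+2}=\rho_{n,1}$ at $q=1$, for $\lambda=\{w_i\}$. Expanding $\exp(S)\,r_{n+2}^a/a!$ distributes the ends among the trees, and yields \cite[Theorem 1.2]{BM}.
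\end{remark}

\section{Invariance under deformation}\label{sec:inv}

\subsection{Mutating the derivations}
Fix a primitive vector $u$, and call $\det(u,v)$ the \emph{height} of $v$. Let $\xi=\sum t_we_w$, summed over the $w$ of height $-1$. It is the part of $g_-$ of height $-1$. For $e=\sum a_ve_v$ we put $D_e=\sum a_vD_v$.

\begin{lemma}\label{lem:height}
Let $e$ be a combination of letters of height $1$. Write $[e,\xi]=\zeta_++\zeta_-$, with $\zeta_\pm$ supported on the ray of $\pm u$. Then
\begin{gather*}
D_eg_+=h_-^{-1}eh_-\,g_+-g_+\,h_+eh_+^{-1},\qquad D_eh_\pm=\zeta_\pm h_\pm,\\
D_eg_-=[e,g_-]-\zeta_+g_--g_-\zeta_-.
\end{gather*}
For $e$ of height $-1$ the same holds with $u$ replaced by $-u$.
\end{lemma}
\begin{proof}
By linearity we may take $e=e_v$. The line $\RR v$ splits the series as $g_+=g_1g_vg_2$ and $g_-=g_3g_{-v}g_4$, where $g_{\pm v}$ belong to the rays of $\pm v$. The two open half-planes bounded by $\RR v$ have the series $g_4h_-g_1$ and $g_2h_+g_3$. Define a derivation $D'$ by $D'g_{\pm v}=0$, $D'h_\pm=\zeta_\pm h_\pm$, and
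\begin{align*}
D'g_1&=(h_-^{-1}eh_--g_1eg_1^{-1})\,g_1,& D'g_2&=g_2\,(g_2^{-1}eg_2-h_+eh_+^{-1}),\\
D'g_3&=(e-g_3eg_3^{-1}-\zeta_+)\,g_3,& D'g_4&=g_4\,(g_4^{-1}eg_4-e-\zeta_-).
\end{align*}
Each parenthesis is supported in the sector of the corresponding $g_i$, as required. Indeed the letter $e$ cancels in all four, and $\zeta_\pm$ removes the terms of height $0$ in the last two. The Leibniz rule gives
$$D'(g_4h_-g_1)=[e,g_4h_-g_1],\qquad D'(g_2h_+g_3)=[e,g_2h_+g_3].$$
So $D'=D_v$ by \eqref{eq:Dg}. Since $e$ commutes with $g_{\pm v}$, the Leibniz rule also gives the stated values on $g_\pm$.
\end{proof}

The right-hand sides in Lemma \ref{lem:height} are equivariant under $\mu$, which preserves heights and fixes the letters of height $0$. So for $g=g_\pm$ or $h_\pm$ we have
$$D_e\Phi_u^c(g)=D_e\mu(g)=\mu(D_eg)=\Phi_u^c(D_{\mu(e)}g).$$
This means that $D_e\Phi_u^c=\Phi_u^cD_{\mu(e)}$ for $e$ of height $\pm1$. For $u=(1,1)$ and $c=1$, Equation \eqref{eq:mu} gives
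\begin{equation}\label{eq:comm}
D_{(0,1)}\Phi=\Phi\,(D_{(0,1)}+D_{(1,2)}),\qquad(D_{(0,-1)}+D_{(1,0)})\,\Phi=\Phi D_{(0,-1)}.
\end{equation}

\begin{proposition}\label{prop:shift}
For all $n\ge0$ we have $\tau(\rho_n)=\eps^{-1}\rho_{n+2}$.
\end{proposition}
\begin{proof}
Equation \eqref{eq:D} shows that $\Gamma D_{(x,y)}=\eps^xD_{(x,y+2x)}\Gamma$. With \eqref{eq:comm} we get
$$\DD\tau=\Phi\,(D_{(0,-1)}+\eps D_{(0,1)}+\eps D_{(1,2)})\,\Gamma=\tau\DD.$$
Note that $D_ut_w=\det(u,w)\,t_{w-u}$ if $\det(u,w)=\pm1$. Hence the recursion \eqref{eq:rho} also holds for $n=0$, with $\rho_{-1}=t_{(1,-1)}$, and $\rho_2=t_{(1,2)}+t_{(0,1)}$. The sequences $\eps\tau(\rho_n)$ and $\rho_{n+2}$ therefore satisfy the same recursion. They agree for $n=-1$ and $n=0$, because $\Phi(t_{(1,1)})=t_{(1,1)}$ and $\Phi(t_{(1,2)})=t_{(1,2)}+t_{(0,1)}$.
\end{proof}

\subsection{A second description of $\rho_n$}
We now show that $\rho_n$ is obtained from $r_n=\Phi(t_{(1,n)})$ by a single substitution. From here on, $g_\pm$ and $h_\pm$ refer to $u=(1,-1)$, so the height of $(x,y)$ is $x+y$. Put $\Psi=\Psi_{(-1,1)}(\eps)$, and define a substitution $\sigma$ by
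$$\sigma(g_+)=g_+,\qquad\sigma(h_+)=h_+,\qquad\sigma(h_-)=\Psi h_-,\qquad\sigma(g_-)=\Psi g_-\Psi^{-1}.$$
Thus $\sigma=\sigma_-\circ\sigma_0$, where $\sigma_0$ adds constants to the variables $t_{(-j,j)}$, and $\sigma_-$ applies $\Phi^\eps_{(-1,1)}$ to the variables with $x+y<0$. Both preserve polynomials, by Lemma \ref{lem:cone}(2).

We also put $H=\{y>x\}$. We denote by $\mu$ the automorphism \eqref{eq:mu} of $U_H$ for the vector $(1,1)$ and $c=1$. For $n\ge2$, $r_n$ is the $(1,n)$-coordinate of $\mu(g_H)$.

\begin{proposition}\label{prop:sigma}
For $n\ge1$, the polynomial $\rho_n$ equals $\sigma(r_n)$ minus its value at $t=0$.
\end{proposition}
\begin{proof}
Put $\DD_0=D_{(1,0)}+D_{(0,-1)}$. Define derivations $P$ and $Q$ by
$$Pg_-=h_+^{-1}e_{(-1,0)}h_+\,g_-,\qquad Qg_+=g_+\,h_+e_{(0,1)}h_+^{-1},$$
each being zero on the other three series. We claim that
\begin{equation}\label{eq:anom}
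\DD\sigma=\sigma\,(\DD_0+\eps P-\eps Q).
\end{equation}

Take first $e=e_{(1,0)}+\eps e_{(0,1)}$, so that $e'=\Psi e\Psi^{-1}=e_{(1,0)}$. By Lemma \ref{lem:height}, $D_e\sigma$ and $\sigma D_{e'}$ agree on $g_-$ and $h_\pm$, while
$$(D_e\sigma-\sigma D_{e'})\,g_+=g_+h_+(e'-e)h_+^{-1}=-\eps\,\sigma(Qg_+).$$
Take next $e=e_{(0,-1)}$, so that $e'=\Psi e\Psi^{-1}=e+\eps e_{(-1,0)}$. The lemma now reads $D_eg_-=h_+^{-1}eh_+g_--g_-h_-eh_-^{-1}$. It shows that $D_e\sigma$ and $\sigma D_e$ agree on $g_+$ and $h_\pm$, while
$$(D_e\sigma-\sigma D_e)\,g_-=h_+^{-1}(e'-e)h_+\,\sigma(g_-)=\eps\,\sigma(Pg_-).$$
Adding the two cases gives \eqref{eq:anom}.

We evaluate the three derivations on $r_n$ for $n\ge2$. By \eqref{eq:comm},
$$\DD_0r_n=\Phi(D_{(0,-1)}t_{(1,n)})=r_{n+1}.$$
The letters of $h_+^{-1}e_{(-1,0)}h_+$ have $y\le0$, and such letters come first in $g_-$. So $P$ kills every variable with $y>0$, and $Pr_n=0$.

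To compute $Qr_n$, write $g_+=g'g''$, where $g'$ belongs to the sector $|x|<y$. Then $Qg_+=g'Xg''$ with $X=g''h_+e_{(0,1)}h_+^{-1}g''^{-1}$. The part of $X$ supported in $H$ is $\eta=he_{(0,1)}h^{-1}$, where $h$ is the series of the ray of $(1,1)$. It lies in the sector of $g'$, and the rest of $X$ lies in the sector of $g''$. Hence $Qg_H=g_H\eta$, and
$$Q\mu(g_H)=\mu(g_H)\mu(\eta),\qquad\mu(\eta)=e_{(0,1)}+(1+t_{(1,1)})e_{(1,2)}+(\text{letters with }x\ge2).$$
Factor $\mu(g_H)=G'G''$ according to $x\le0$ and $x>0$. Then $QG'=G'e_{(0,1)}$ and
$$QG''=[G'',e_{(0,1)}]+G''\big(\mu(\eta)-e_{(0,1)}\big).$$
The part of $G''$ of abscissa $1$ is $\sum_{n\ge2}r_ne_{(1,n)}$, and $[e_{(1,n)},e_{(0,1)}]=e_{(1,n+1)}$. So $Qr_n=r_{n-1}$ for $n\ge3$, and $Qr_2=r_1+1$.

By \eqref{eq:anom}, the polynomials $\sigma(r_n)$ satisfy the recursion \eqref{eq:rho} for $n\ge2$, up to terms independent of $t$. Moreover $\sigma(r_1)=\rho_1$ and $\sigma(r_2)=\rho_2$. Since every $\rho_n$ vanishes at $t=0$, the proposition follows.
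\end{proof}

\subsection{Positivity}
We use the wall-crossing identity of the Kronecker quiver \cite[Equations (1.3) and (1.4)]{DGS}. In our notation it says that $\Theta=\mu(\Psi)$ has the clockwise factorization
\begin{equation}\label{eq:kron}
\Theta=\Psi_{(-1,1)}(\eps)\,\Psi_{(-1,3)}(\eps^2)\,\Psi_{(-1,5)}(\eps^3)\cdots V\cdots\Psi_{(1,5)}(\eps^2)\,\Psi_{(1,3)}(\eps),
\end{equation}
where $V=\Psi_{(0,2)}(-q^{1/2}\eps)^{-1}\,\Psi_{(0,2)}(-q^{-1/2}\eps)^{-1}$. The identity is stated there in the quantum torus. It holds in $U$ because both sides are exponentials of Lie series.

\begin{proposition}\label{prop:pos}
The polynomials $\rho_n$ are positive.
\end{proposition}
\begin{proof}
We may assume $n\ge2$. By Proposition \ref{prop:sigma} and Lemma \ref{lem:cone}(2), it suffices to show that the terms of $\sigma_0(r_n)$ with nonempty $\lambda$ are positive. The coefficient of $t^\lambda/\lambda!$ in $\sigma_0(r_n)$ is the coefficient of $e_{(1,n)}$ in
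$$\mu(e_{\lambda'})\;\Theta\;\mu(e_{\lambda''}),$$
where $\lambda'$ consists of the vectors of $\lambda$ preceding $(-1,1)$, and $\lambda''$ of the others. By \eqref{eq:mu}, this is an $\Nq$-combination of products of letters $e_w$ and of the factors in \eqref{eq:kron}.

We sort these products clockwise. The factors of $\Theta$ are already in order. If $\theta$ is such a factor, supported on the ray of $v$, the only moves needed are
\begin{align*}
e_we_{w'}&=e_{w'}e_w+[\det(w,w')]\,e_{w+w'}&&\text{if }\det(w,w')>0,\\
\theta\,e_w&=(\theta e_w\theta^{-1})\,\theta&&\text{if }\det(v,w)>0,\\
e_w\,\theta&=\theta\,(\theta^{-1}e_w\theta)&&\text{if }\det(v,w)<0.
\end{align*}
By \eqref{eq:mu}, the last two moves apply to $e_w$ a product of factors $1+q^{i/2}\eps^jZ$ or, for $\theta=V$, of factors $(1-q^{i/2}\eps Z)^{-1}$. So all moves have coefficients in $\Nq[[\eps]]$.

Modulo any power of $\eps$, the product \eqref{eq:kron} is finite and the process terminates. Indeed no move adds letters, and each term produced has fewer letters, or a higher power of $\eps$, or one inversion less. Each final product is clockwise and contains at least one letter besides the factors of $\Theta$. Its coefficient of $e_{(1,n)}$ is $1$ if $e_{(1,n)}$ is its only such letter, and $0$ otherwise.
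\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:shift} we have $\tau^k(\rho_n^a)=\eps^{-ak}\rho_{n+2k}^a$. Apply \eqref{eq:key} to $F=\rho_n^a/a!$ and take the coefficient of $\eps^{an+b}$. Since $an+b+ak=a(n+2k)+(b-ak)$, this gives \eqref{eq:main}. Property (1) follows from Proposition \ref{prop:pos}.

Recall from Section \ref{sec:one} that $r_n-t_{(1,n)}$ involves only vectors $(-\alpha,\beta)$ with $\alpha\ge0$ and $\beta>0$. The substitution $\sigma_-$ affects only those with $\alpha>\beta$. By Lemma \ref{lem:cone}(2) it replaces them by nonzero vectors of the triangle with vertices $0$, $(-\alpha,\beta)$ and $(-\beta,2\beta-\alpha)$, and these have $x<0$. By Proposition \ref{prop:sigma}, $\rho_n-t_{(1,n)}$ therefore involves only vectors with $x<0$, or with $x=0<y$. This proves \eqref{eq:shape}. The terms with $m=a$ come from $\exp(S)\,t_{(1,n)}^a/a!$, which proves (3).

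It remains to bound $\Pi_\delta$. Apply Lemma \ref{lem:cone}(3) with $\varphi(x,y)=\max(0,-y)$. The derivations $D_{(1,0)}$ and $D_{(0,-1)}$ do not increase $\sum_{v\in\lambda}\varphi(v)$, and $D_{(0,1)}$ increases it by at most $1$. By \eqref{eq:rho}, each monomial $\eps^jt^\lambda$ of $\rho_n$ thus satisfies $\sum_{v\in\lambda}\varphi(v)\le j$. The same holds for $S$. So if $c_{n,a,b}(\delta)\ne0$, the horizontal width $\sum_{v\in\delta}\varphi(v)$ of $\Pi_\delta$ is at most $an+b$. By \eqref{eq:shape}, the right-hand boundary of $\Pi_\delta$ is a single edge with normal $(1,n)$ and length $m\le a$. Placing the lower endpoint of this edge at $(an+b,0)$ gives the inclusion in (2). \qed

\section{Concluding remarks}\label{sec:rem}
We close with what our formulas leave open.

\begin{enumerate}
\item One would like to write the single invariant $N_p(\delta(a,b,n))$ as an explicit positive combination of invariants whose polygons lie in the polygon of the bidegree $(a,b-ak)$ in $\Sigma_{n+2k}$. Theorem \ref{thm:main} does this for $n\le1$ and all $k$, and Theorem \ref{thm:one} does it for $k=1$ and all $n$.

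It can also be done for $k=2$ and all $n$. Apply Theorem \ref{thm:one}(1), then the involution $(x,y)\mapsto(-x,y-(n+2)x)$, and then Theorem \ref{thm:one}(1) again. The second step is positive, since $\lambda$ now lies in the cone spanned by $(0,1)$ and $(1,n+2)$. By Lemma \ref{lem:cone}, each resulting polygon has height at most $a$, has a lower edge of length at most $a(n+2)+b$, and has its other normals in the cone spanned by $(-1,0)$ and $(1,n+4)$. This gives the required inclusion. We have not obtained such a formula for general $n$ and $k$.

\item Proposition \ref{prop:rel} holds for all toric surfaces, so any sequence of mutations gives an identity between refined invariants. It would be interesting to extend Propositions \ref{prop:shift} and \ref{prop:pos} to the degenerations of $\mathbb CP^2$ to the weighted projective planes associated with Markov triples.

\item Our proof is combinatorial. We expect that, at $q=1$, the coefficients $c_{n,a,b}(\delta)$ can be interpreted as multiplicities in a degeneration of Severi varieties, but we do not prove this.
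\end{enumerate}

\end{document}
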